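# A short proof of the theorem on the two filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli and Zhang proved that every differential algebra of finite type has a filtration whose associated graded algebra is commutative, finitely generated and connected. We give a short, self-contained proof, valid over any commutative base ring. The new step is a canonical refinement that makes the associated graded algebra of *any* filtered algebra commutative.

## 1. Introduction

Let $k$ be a commutative ring. Algebras are associative and unital. A *filtration* of a $k$-algebra $A$ is an increasing sequence of $k$-submodules $(F_n)_{n\in\mathbb Z}$ with

$$F_{-1}=0,\qquad 1\in F_0,\qquad F_mF_n\subseteq F_{m+n},\qquad \bigcup_n F_n=A.$$

Its associated graded algebra is $\operatorname{gr}^F A=\bigoplus_n F_n/F_{n-1}$.

**Theorem 1.** *Let $A$ be a $k$-algebra with a filtration $F$. Suppose that $\operatorname{gr}^F A$ is a finitely generated module over its center $Z$, and that $Z$ is a finitely generated $k$-algebra. Then $A$ has a filtration $G$ such that $\operatorname{gr}^G A$ is commutative and is generated as a $k$-algebra by finitely many homogeneous elements of positive degree.*

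Suppose $k$ is a field and $A\ne0$. The hypothesis then says that $A$ is a *differential $k$-algebra of finite type*. The conclusion says that $\operatorname{gr}^G A$ is commutative, finitely generated and *connected*: its components are finite-dimensional and its degree-zero component is $k$. This is the Theorem on the Two Filtrations of Yekutieli and Zhang [YZ2, Theorems 0.1 and 3.1]. It is the result that makes Van den Bergh's existence criterion for rigid dualizing complexes [VdB] apply to these algebras.

**Previous work.** The case of commutative $\operatorname{gr}^F A$ goes back to McConnell and Stafford [MS, Corollary 1.7]. The method is to change the weights of generators, an idea attributed to Bernstein (see [YZ2, §3]). Related methods for multi-filtered algebras appear in [GT] and are surveyed in [HJS, §5].

The full theorem is restated in [Ye, Theorem 18.5.8], but the only proof of it that I know is the one in [YZ2, §3]. That proof obtains commutativity and connectedness together. It uses three kinds of generators, a lemma on spanning by suitably ordered products, and five families of relations, each needing its own degree estimate.

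**What is new.** Commutativity can be obtained first, with no generators, relations or estimates. Between $F_{n-1}$ and $F_n$, insert the elements whose degree-$n$ symbol is central. The associated graded algebra becomes a commutative square-zero extension of $Z$ (Lemma 2).

This leaves only the commutative case. There the Bernstein–McConnell–Stafford idea comes down to one inequality, and we prove that case in full (Lemma 3).

Section 2 is the whole proof, and it cites no results. Section 3 compares it with the original and records some extra properties of $G$. Section 4 uses those properties to shorten the proof of a second result, [YZ2, Theorem 0.4].

## 2. Proof of Theorem 1

**Lemma 2.** *Let $F$ be any filtration of $A$. Put $B=\operatorname{gr}^F A$, and let $Z$ be the center of $B$. Define*

$$E_{2n}=\{a\in F_n : a+F_{n-1}\in Z\},\qquad E_{2n+1}=F_n .$$

*Then $E$ is a filtration of $A$, and $\operatorname{gr}^E A$ is commutative. Under the hypotheses of Theorem 1, $\operatorname{gr}^E A$ is a finitely generated $k$-algebra.*

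*Proof.* The center is a graded subalgebra $Z=\bigoplus Z_n$. Indeed, if $z$ commutes with a homogeneous element, so does each homogeneous component of $z$.

We have $F_{n-1}=E_{2n-1}\subseteq E_{2n}\subseteq E_{2n+1}=F_n$. So the $E_i$ increase and exhaust $A$, with $E_{-1}=0$ and $1\in E_0$.

Let $i\in\{2m,2m+1\}$ and $j\in\{2n,2n+1\}$. If both are even, then $E_iE_j\subseteq E_{i+j}$ because $Z_mZ_n\subseteq Z_{m+n}$. Otherwise

$$E_iE_j\subseteq F_{m+n}=E_{2m+2n+1}\subseteq E_{i+j}.\tag{1}$$

Thus $E$ is a filtration. Its graded pieces in degrees $2n$ and $2n+1$ are $Z_n$ and $B_n/Z_n$, so

$$\operatorname{gr}^E A=Z\oplus B/Z .$$

The even part $Z$ multiplies as it does in $B$. It acts on the odd part $B/Z$ by the left and right multiplications induced from $B$, and these agree because $Z$ is central. The product of two odd elements is zero, since for odd $i$ and $j$ formula (1) gives $E_iE_j\subseteq E_{i+j-1}$.

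Hence $\operatorname{gr}^E A$ is commutative. It is generated by $k$-algebra generators of $Z$ together with $Z$-module generators of $B/Z$. ∎

**Lemma 3.** *Let $E$ be a filtration of $A$ such that $\operatorname{gr}^E A$ is a commutative, finitely generated $k$-algebra. Then $A$ has a filtration $G$ as in Theorem 1.*

*Proof.* Choose integers $d_i\ge0$ and elements $x_i\in E_{d_i}$, for $1\le i\le r$, whose classes in $E_{d_i}/E_{d_i-1}$ generate $\operatorname{gr}^E A$. For a word $u=x_{i_1}\cdots x_{i_\ell}$, put

$$|u|=\ell,\qquad d(u)=d_{i_1}+\dots+d_{i_\ell}.$$

We also write $u$ for the value of the word in $A$. The empty word has value $1$.

Modulo $E_{n-1}$, every element of $E_n$ is a linear combination of words with $d(u)=n$. By induction, $E_n$ is spanned by the words with $d(u)\le n$.

Since $\operatorname{gr}^E A$ is commutative, $[x_i,x_j]$ lies in $E_{d_i+d_j-1}$. It is therefore a linear combination, possibly empty, of words with $d(u)\le d_i+d_j-1$. Fix one such expression for each pair $(i,j)$. Let $N\ge1$ be an integer bounding the lengths of the finitely many words that occur.

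Give $x_i$ the positive weight $w_i=Nd_i+1$, so that a word $u$ has weight

$$w(u)=N\,d(u)+|u|.$$

Let $G_n$ be the span of the words of weight at most $n$. Words span $A$ and weights add under multiplication, so $G$ is a filtration. The quotient $G_n/G_{n-1}$ is spanned by the words of weight exactly $n$. Hence the classes of the $x_i$ in $G_{w_i}/G_{w_i-1}$ generate $\operatorname{gr}^G A$.

These classes commute, because every word $u$ in the chosen expression for $[x_i,x_j]$ satisfies

$$w(u)\le N(d_i+d_j-1)+N=w_i+w_j-2.\tag{2}$$

This proves the lemma. ∎

Theorem 1 follows by applying Lemma 3 to the filtration $E$ of Lemma 2. ∎

## 3. Complements

**An example.** Let $A=M_2(k)$ over a field, with $F_0=A$. Lemma 2 gives $E_0=k$ and $E_1=A$. So $\operatorname{gr}^E A=k\oplus A/k$, with $(A/k)^2=0$. Nilpotent elements cannot be avoided here: in a finite-dimensional graded algebra, every homogeneous element of positive degree is nilpotent.

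**Comparison with the original proof.** Lemma 2 explains two features of the computation in [YZ2, §3]. The constants chosen there satisfy $e_2=2e_1$, so the weights assigned to the module generators are shifted by half a step. The authors also find that products of the classes of these generators vanish. Both features reflect the filtration $E$, which does not appear in their proof.

Constructing $E$ directly removes the need to distinguish kinds of generators, to order their products, or to write down a multiplication table for the module generators. The five degree estimates are replaced by (2).

The construction also gives the following. Part (c) recovers [YZ2, Proposition 3.5].

**Proposition 4.** *The filtration $G$ in Theorem 1 can be chosen so that:*

- *(a) $[G_m,G_n]\subseteq G_{m+n-2}$ for all $m,n$;*
- *(b) $G_1$ contains a prescribed finite subset of $Z_0\subseteq F_0$;*
- *(c) if $A$ is $\mathbb Z$-graded and every $F_n$ is a graded submodule, then so is every $G_n$.*

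*Proof.* (a) Let $u$ and $v$ be words. By the Leibniz rule, $[u,v]$ is a sum of terms $p[x_i,x_j]q$, where $p$ and $q$ are words and

$$w(p)+w_i+w_j+w(q)=w(u)+w(v).$$

Now apply (2). This works for every choice of the $x_i$.

(b) We have $E_0=Z_0$. Include the prescribed elements among the $x_i$, with $d_i=0$. They receive weight $1$.

(c) The algebra $B$ is bigraded, and hence so is its center. Thus each $E_n$ is a graded submodule of $A$. Replace each $x_i$ by its homogeneous components, assigning each of them the same $d_i$. Their classes still generate $\operatorname{gr}^E A$, and (b) is preserved. All words are now homogeneous. ∎

## 4. Consequences for dualizing complexes

In this section $k$ is a field. We use the terminology of [VdB] and [YZ1], and write $R_A$ for the rigid dualizing complex of $A$. Nothing here is needed for Theorem 1.

### Existence

Suppose an algebra has a filtration whose associated graded algebra is commutative, finitely generated and connected. By [YZ1, Corollary 6.9], which builds on [VdB], it has an Auslander rigid dualizing complex, whose canonical dimension equals Gelfand–Kirillov dimension on finitely generated modules. As in [YZ2, Corollary 0.2], Theorem 1 therefore gives:

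**Corollary 5.** *A differential $k$-algebra $A$ of finite type has an Auslander rigid dualizing complex. Moreover, $\operatorname{Cdim}M=\operatorname{GKdim}M$ for every finitely generated $A$-module $M$.*

### The cohomology bimodules are differential

Let $C$ be a commutative $k$-algebra. A $C$-bimodule is *central* if its left and right actions agree. It is *differential* if it has an exhaustive, bounded below, increasing filtration by sub-bimodules with central successive quotients.

**Theorem 6** ([YZ2, Theorem 0.4]). *Let $(A,F)$ be as in Theorem 1. Let $C$ be a finitely generated commutative $k$-algebra, with a $k$-algebra homomorphism $C\to Z_0\subseteq A$. Then each $\mathrm H^iR_A$ is a differential $C$-bimodule.*

The original proof passes through [YZ2, Theorem 8.13], which takes two successive Rees algebras and tracks a bigrading through local cohomology. Proposition 4 lets us skip that theorem. We adapt the final step of the original argument, working modulo $t^2$ instead of modulo $t$.

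Let $G$ be a filtration with $\operatorname{gr}^G A$ commutative, finitely generated and connected. Let $S=\bigoplus_n G_nt^n\subseteq A[t]$ be its Rees algebra, so that $A=S/(t-1)S$. We use three published facts, on which the original proof also relies.

- **(D1)** The algebra $S$ has a rigid dualizing complex whose cohomologies are graded bimodules, finitely generated on each side. If $M=\mathrm H^{i-1}R_S$, then $\mathrm H^iR_A\cong M/(t-1)M$ as bimodules. See [YZ1, Theorems 5.13 and 6.2, Corollary 6.7], with the correction in [YZ2, Remark 8.8].
- **(D2)** Every quotient algebra $T$ of $S$ has a rigid dualizing complex, and $R_T\cong\operatorname{RHom}_S(T,R_S)$ in the derived category of $S$-bimodules [YZ1, Theorem 6.17].
- **(D3)** The center of an algebra acts centrally on the cohomology of its rigid dualizing complex [YZ1, Corollary 3.6].

*Proof of Theorem 6.* Let $c_1,\dots,c_s$ generate $C$, and use the same letters for their images in $A$. Choose $G$ as in Proposition 4, with every $c_j\in G_1$. By part (a), the algebra $T=S/t^2S$ is commutative.

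Put $M=\mathrm H^{i-1}R_S$. Apply $\operatorname{RHom}_S(-,R_S)$ to the exact sequence of bimodules

$$0\to S\xrightarrow{\;t^2\;}S\to T\to0 .$$

By (D2), the long exact sequence gives an embedding of bimodules $M/t^2M\hookrightarrow \mathrm H^iR_T$. The target is a central $T$-bimodule by (D3), so $[S,M]\subseteq t^2M$. Since $c_jt\in S_1$, comparing degrees gives

$$[c_jt,M_n]\subseteq t^2M_{n-1}.$$

Let $H=M/(t-1)M\cong\mathrm H^iR_A$, and let $H_n$ be the image of $M_n$ in $H$. The $H_n$ increase and exhaust $H$. They vanish for $n\ll0$ because $M$ is finitely generated. Setting $t=1$ in the last inclusion gives $[c_j,H_n]\subseteq H_{n-1}$.

The kernel $I$ of the multiplication map $C\otimes_k C\to C$ is generated by the elements $c_j\otimes1-1\otimes c_j$. These act on $H$ as the operators $[c_j,-]$. Every sufficiently long product of them kills $H_n$, so every element of $H$ is killed by a power of $I$.

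The sub-bimodules $K_q=\{h\in H: I^qh=0\}$, for $q\ge0$, therefore exhaust $H$. We have $K_0=0$ and $IK_{q+1}\subseteq K_q$, so each $K_{q+1}/K_q$ is central. ∎

The results of [YZ2] on perverse modules (Theorems 0.3 and 0.5 there) use Theorem 1 only through its statement. Their proofs are unchanged, and we do not repeat them.
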